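\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title{On the Loss of Smoothness for Critical Points of the\\ Integral Menger Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that knottedness obstructs the smoothness of critical points of the classical integral Menger curvature $\M_p$ whenever $p>3$ is not an even integer. Every non-trivial knot has a tangent line that meets it again, and such a line in general position makes the gradient of $\M_p$ singular. It follows that, after a generic and arbitrarily small smooth potential has been added, every smooth critical knot is unknotted. In particular, no non-trivial knot class then has a smooth minimizer. For the unperturbed energy we exhibit an isotopy class of planar links whose global minimizers, at prescribed lengths, are analytic if $p$ is even and are not $C^\infty$ otherwise. The proofs combine a Schauder theory for the Euler--Lagrange operator with a Fourier analysis of the collinear triples.
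\end{abstract}

\section{Introduction}

A knotted loop of wire can be bent into many shapes without changing the knot that is tied in it. Fukuhara \cite{Fu88} and O'Hara \cite{OH03} proposed to single out a best shape by minimizing a self-repulsive energy within the knot class. This paper concerns the regularity of such optimal shapes.

A particularly natural energy goes back to Gonzalez and Maddocks \cite{GM99}. Three points $x,y,z\in\R^n$ determine a circle of curvature
\[
c(x,y,z)=\frac{2\,|(y-x)\wedge(z-x)|}{|x-y|\,|y-z|\,|z-x|},
\]
and the \emph{integral Menger curvature} of a curve $\gamma$, or of a finite union of curves, is
\[
\M_p(\gamma)=\iiint c\bigl(\gamma(r),\gamma(s),\gamma(t)\bigr)^p\,|\gamma'(r)|\,|\gamma'(s)|\,|\gamma'(t)|\d r\d s\d t .
\]
For $p>3$, Strzelecki, Szuma\'nska and von der Mosel proved that curves of finite energy are of class $C^{1,1-3/p}$ and that every tame knot class contains a minimizer of given length \cite{SSM10,SSM13}. Blatt identified the energy space \cite{Bl13}, and Hermes computed the first variation \cite{He14}. Recently Dohmen and Scholtes showed that round circles are the only absolute minimizers \cite{DS26}. In \cite[Section~1.1]{SSM13} it is asked whether minimizing knots are merely $C^{1,\alpha}$, whether they are $C^{1,1}$ like the minimizers of ropelength, or whether they are $C^\infty$ like those of the M\"obius energy.

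A complete answer is known for a related family. Blatt and Reiter \cite{BR15} raised the numerator and the denominator of $c$ to different powers $q$ and $p$. The resulting energies $\mathrm{intM}^{(p,q)}$ include $\M_p=2^p\,\mathrm{intM}^{(p,p)}$. For $q=2$ they proved smoothness of critical points, and Steenebr\"ugge and Vorderobermeier improved this to analyticity.

\begin{theorem}[\cite{BR15,SV21}]\label{thm:known}
Let $p\in(\frac73,\frac83)$. An embedded arc-length parametrized $C^1$-curve of finite energy which is critical for $\mathrm{intM}^{(p,2)}$ at fixed length is analytic.
\end{theorem}

The same is true for the M\"obius energy \cite{BRS16,BV19}. We show that the classical energy behaves differently, and that the reason is topological. Let
\[
\M_p^W(\gamma):=\M_p(\gamma)+\int W(\gamma)\,|\gamma'|\d s,\qquad
\WW:=\bigl\{W\in C^\infty(\R^3/\Z^3)\ \big|\ \|W\|_{C^1}<p-3\bigr\}.
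\]
Our knots have length one, and the periodicity of $W$ serves only to keep minimizing sequences from drifting away. The set $\WW$ carries the $C^\infty$-topology.

\begin{theorem}\label{thm:main}
Let $p>3$ not be an even integer. For all $W$ in a residual subset of $\WW$, every $C^\infty$-knot in $\R^3$ that is critical for $\M_p^W$ at fixed length is unknotted. In particular, $\M_p^W$ attains its minimum in every non-trivial tame knot class, and none of these minimizers is smooth.
\end{theorem}

The potentials in Theorem~\ref{thm:main} are smooth and can be arbitrarily small. They do not create the singularities, as the next result on the unperturbed energy illustrates. Let $\mathcal K_\epsilon$ be the class of all triples of disjoint embedded closed $C^1$-curves in $\R^2$ of lengths $1,\epsilon,\epsilon$ such that the two short curves lie inside the long one and outside each other.

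\begin{theorem}\label{thm:planar}
Let $p>3$ and let $\epsilon>0$ be sufficiently small. Then $\M_p$ attains its minimum on $\mathcal K_\epsilon$, and all minimizers are of class $C^2$. If $p$ is an even integer, every minimizer is analytic. For all other $p$, no minimizer is of class $C^\infty$.
\end{theorem}

By reflection symmetry these minimizers are critical links in every $\R^n$. Both theorems rest on one mechanism. Given a smooth link $\gamma$ in $\R^n$ and a parameter $s_0$, consider the link as it is seen from the point $\gamma(s_0)$, that is, the smooth map
\[
\pi(t):=[\gamma(t)-\gamma(s_0)]\in\R\mathrm P^{n-1}\quad(t\ne s_0),\qquad \pi(s_0):=[\gamma'(s_0)].
\]

\begin{definition}
The link has a \emph{cross tangent} at $s_0$ if $\pi(t)=\pi(s_0)$ for some $t\neq s_0$. We call the cross tangent \emph{regular} in the following two situations.
\begin{itemize}
\item $n=3$: the map $\pi$ is an immersion, any two of its branches through a common point are transversal, and $\pi(s_0)$ has exactly two preimages.
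\item $n=2$: the critical points of $\pi$ are non-degenerate and have distinct values, $s_0$ is not a critical point, and $\pi(s_0)$ is a critical value.
\end{itemize}
\end{definition}

In the plane, a regular cross tangent is thus a bitangent in general position. Cross tangents of space curves are classical objects, cf.\ Pohl \cite{Po68}.

\begin{theorem}\label{thm:singular}
Let $p>3$ not be an even integer, and let $\gamma$ be a $C^\infty$-link in $\R^2$ or $\R^3$ with a regular cross tangent at $s_0$. Then the $L^2$-gradient of $\M_p$ at $\gamma$ is not smooth in any neighbourhood of $s_0$. Hence $\gamma$ is not critical at fixed lengths for $\M_p$, nor for $\M_p^W$ with any smooth $W$.
\end{theorem}

A loss of smoothness has been expected for other knot energies because their ellipticity degenerates, see the introduction of \cite{BRS16}. The present effect is of another kind: the Euler--Lagrange system of $\M_p$ turns out to be uniformly elliptic of second order at every critical knot of class $C^{2,\alpha}$.

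We do not settle the question of \cite{SSM13} for knots with $W=0$. Our results show that a smooth, non-trivially knotted critical point of $\M_p$ would need an exceptional coincidence at each of its cross tangents. The potential in Theorem~\ref{thm:main} is used only to rule out such coincidences.

\subsection*{Expos\'e of the present work}
In Section~\ref{sec:decomposition} we express the first variation through divided differences. Section~\ref{sec:elliptic} develops the Schauder and Fredholm theory of its main term. Section~\ref{sec:singular} contains the proof of Theorem~\ref{thm:singular}. The integrand $c^p$ fails to be smooth exactly at collinear triples. Integration over two of the three points usually removes this defect, but at a cross tangent the integration is a Hilbert transform and the defect survives. Section~\ref{sec:proofs} proves Theorem~\ref{thm:main} by transversality and Theorem~\ref{thm:planar} by a regularity lemma near the circle. Section~\ref{sec:consequences} records two consequences for knots and the unperturbed energy.

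\subsection*{Notation}
We fix $p>3$ and $0<\alpha<\beta<1-\frac3p$, and write $\T=\R/\Z$. A \emph{link} is an arc-length parametrized $C^1$-embedding $\gamma\colon M\to\R^n$ of a finite disjoint union $M$ of circles. It is a \emph{knot} if $M=\T$. We write $[g]_\theta$ for the H\"older seminorm, $\|g\|_2$ for the $L^2$-norm, and $g[s,t]=\frac{g(s)-g(t)}{s-t}$. For $a$ near a given non-zero vector, $O(a)\colon\R^n\to\R^{n-1}$ denotes a linear map with kernel $\R a$ that is isometric on $a^\perp$ and depends smoothly on $a$.

We use two known results on knots in $\R^n$. By \cite[Theorem~1 and Proposition~2.1]{BR15},
\begin{equation}\label{eq:apriori}
\M_p(\gamma)\le E\quad\Longrightarrow\quad [\gamma']_{1-3/p}\le C(E)\ \text{ and }\ |s-t|\le C(E)\,|\gamma(s)-\gamma(t)| .
\end{equation}
By \cite[Theorem~1]{DS26},
\begin{equation}\label{eq:circle}
\M_p(\gamma)\ge(2\pi)^p,\quad\text{with equality exactly for round circles.}
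\end{equation}
Fatou's lemma shows that $\M_p$ is lower semicontinuous under $C^1$-convergence.

\section{A decomposition of the first variation}\label{sec:decomposition}

We first separate the line elements from the rest of the energy. For an embedding $\gamma\colon M\to\R^n$ with arbitrary parametrization put
\[
V(s):=\iint_{M^2}c\bigl(\gamma(s),\gamma(t_1),\gamma(t_2)\bigr)^p\d t_1\d t_2,\qquad \E(\gamma):=\int_MV\d s .
\]
If $\gamma\in C^2$ is parametrized by arc-length, then $V$ is continuous, $\E(\gamma)=\M_p(\gamma)$, and
\begin{equation}\label{eq:variation}
\delta\M_p(\gamma,h)=\delta\E(\gamma,h)+3\int_M V\,\gamma'\cdot h'\d s .
\end{equation}

Until the end of Section~\ref{sec:elliptic} let $M=\T$. By \cite[Lemma~1.1]{BR15}, the integral of a symmetric function over $\T^3$ is six times its integral over the triples $(u+v,u,u+w)$ with $u\in\T$ and
\[
(v,w)\in D:=\bigl\{(v,w)\in(-\tfrac12,0)\times(0,\tfrac12)\ \big|\ w\le1+2v,\ v\ge-1+2w\bigr\}.
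\]
Set $\rho:=w-v\le\frac23$ and $\sigma:=\min\{-v,w\}$. Let $S_1g(u)$, $S_2g(u)$, $S_3g(u)$ be the mean values of $g$ over $[u+v,u]$, $[u,u+w]$, $[u+v,u+w]$, and let
\[
T:=\rho^{-1}(S_2-S_1),\qquad Ah:=(S_1h',S_2h',S_3h'),\qquad Kh:=Th'.
\]
Thus $Ah$ collects the first divided differences of $h$, and $Kh$ is the second divided difference. We have
\begin{equation}\label{eq:T}
\|Tg\|_\infty\le C\rho^{\theta-1}\|g\|_{C^\theta}\qquad(0\le\theta\le1).
\end{equation}
In this notation
\[
\E(\gamma)=6\iint_D\int_\T F(K\gamma,A\gamma)\d u\d v\d w,\qquad F=|\Omega|^p,\quad \Omega(k,a)=\frac{2\,a_1\wedge k}{|a_1|\,|a_2|\,|a_3|}.
\]
The function $F$ is convex in $k$, and it is of class $C^3$ because $p>3$. On an embedded $C^1$-curve the three components of $A\gamma$ are bounded away from zero. Integration by parts in $u$ yields
\begin{equation}\label{eq:G}
\delta\E(\gamma,h)=\int_\T G(\gamma)\cdot h,\qquad
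G(\gamma):=-6\iint_D\Bigl(T^*(F_k)'+\sum_{j=1}^3S_j^*(F_{a_j})'\Bigr)\d v\d w .
\end{equation}
Here the derivatives of $F$ are evaluated at $(K\gamma,A\gamma)$, and the star denotes the $L^2$-adjoint. We shall see that the integral converges absolutely for $\gamma\in C^{2,\alpha}$.

\section{Ellipticity of the main term $G$}\label{sec:elliptic}

\subsection{Schauder estimates}

\begin{lemma}\label{lem:sum}
Let $g=g_{v,w}(u)$ be continuous with $\|g_{v,w}\|_\infty\le\rho^{\alpha-1}$. Then
\[
\Bigl\|\iint_DT^*g\d v\d w\Bigr\|_{C^\alpha}+\Bigl\|\iint_DS_j^*g\d v\d w\Bigr\|_{C^\beta}\le C .
\]
\end{lemma}
\begin{proof}
We have $\|S_j^*g\|_\infty\le\|g\|_\infty$ and $\|(S_j^*g)'\|_\infty\le2\sigma^{-1}\|g\|_\infty$, hence $[S_j^*g]_\beta\le2\sigma^{-\beta}\|g\|_\infty$. As $\sigma^{-\beta}\rho^{\alpha-1}$ is integrable over $D$, the second term is bounded. Moreover $\|T^*g\|_\infty\le2\rho^{\alpha-2}$ and $[T^*g]_\beta\le4\sigma^{-\beta}\rho^{\alpha-2}$. So the first integral is bounded, and its increment over a distance $r$ is at most
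\[
C\int_0^r\rho^{\alpha-1}\d\rho+Cr^\beta\int_r^1\rho^{\alpha-\beta-1}\d\rho\le Cr^\alpha .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:G}
The operator $G$ is a $C^1$-map from the open set of embeddings in $C^{2,\alpha}(\T,\R^n)$ to $C^\alpha(\T,\R^n)$. It is analytic near $\gamma$ if $p$ is even, or if $c$ has a positive lower bound on $\gamma$. Furthermore, there is a constant $c_0\ge0$ such that
\[
h\mapsto DG(\gamma)h+6c_0H_0h'',\qquad H_0:=F_{kk}(\tfrac12\gamma'',\gamma',\gamma',\gamma')\ge0,
\]
is a compact operator from $C^{2,\alpha}$ to $C^\alpha$.
\end{proposition}
\begin{proof}
Let $X$ be the Banach algebra of functions $f$ on $\T\times D$ such that $f$ and $f'=\partial_uf$ are continuous and
\[
\|f\|_X:=\sup|f|+\sup\rho^{1-\alpha}|f'|<\infty .
\]
By \eqref{eq:T}, $\|Kh\|_X\le C\|h\|_{C^{2,\alpha}}$, and clearly $\|Ah\|_X\le C\|h\|_{C^2}$. By the chain rule, composition with the $C^2$-function $\nabla F$ is a $C^1$-map near $(K\gamma,A\gamma)$ in $X$. Under either of the additional hypotheses, $F$ extends holomorphically to a neighbourhood of the closure of the range of $(K\gamma,A\gamma)$, and the composition is analytic. The first two claims now follow from Lemma~\ref{lem:sum}.

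Differentiate \eqref{eq:G} in the direction $h$. The terms containing $S_j^*$ are bounded in $C^\beta$, so they are compact. By Lemma~\ref{lem:sum}, every term $\iint_DT^*g$ with $\|g\|_\infty\le C\rho^{\alpha-1}\|h\|_{C^2}$ is compact as well. Put $H=F_{kk}(K\gamma,A\gamma)\in X$. Then $|H-H_0|\le C\rho^\alpha$ and $H_0\in C^\alpha$. The derivative of $(F_k)'$ in the direction $h$ is
\[
(F_{ka}Ah)'+H'Kh+(H-H_0)Th''+\bigl(H_0Th''-T(H_0h'')\bigr)+T(H_0h''),
\]
and each of the first four summands is bounded by $C\rho^{\alpha-1}\|h\|_{C^2}$. It therefore suffices to show that $\iint_DT^*T-c_0$ maps $C^0$ boundedly into $C^\beta$.

Extend $T$ to the quadrant $D_\infty=\{v<0<w\}$. If $\tau(v,w)$ is its Fourier multiplier at frequency $1$, then its multiplier at frequency $m\ge1$ is $m\tau(mv,mw)$. By scaling, $\iint_{D_\infty}T^*T$ has the same multiplier $c_0:=\iint_{D_\infty}|\tau|^2$ at all non-zero frequencies. On $D_\infty\setminus D$ we have $\rho\ge\frac12$. The operator $T$ annihilates constants, and $\|S_jg\|_\infty\le\sigma^{-1}\|g\|_\infty$ if $g$ has mean zero. Hence
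\[
\|T^*Tg\|_{C^\beta}\le C\rho^{-2}\min\{\sigma^{-\beta},\sigma^{-2}\}\,\|g\|_\infty ,
\]
which is integrable over $D_\infty\setminus D$. Since $\tau$ is bounded on $D$, this also shows $c_0<\infty$.
\end{proof}

That the triple integral produces a local operator of second order is in essence the Fourier computation of Melnikov and Verdera \cite{MV95}.

\subsection{The Euler--Lagrange system}

Let $\gamma\in C^{2,\alpha}$ be a knot which is critical for $\M_p^W$, with Lagrange multiplier $\lambda$, where $W=0$ or $W\in\WW$. Put $\Lambda:=3V+W(\gamma)+\lambda$. By \eqref{eq:variation} and \eqref{eq:G},
\begin{equation}\label{eq:EL}
\NN_W(\gamma,\Lambda):=\Bigl(G(\gamma)+\nabla W(\gamma)-(\Lambda\gamma')',\ \tfrac12(|\gamma'|^2-1)\Bigr)=0 .
\end{equation}
In particular $\Lambda\in C^{1,\alpha}$ and $\Lambda'=(G(\gamma)+\nabla W(\gamma))\cdot\gamma'$. We test \eqref{eq:EL} with $\gamma-\gamma(0)$ and use that $\E$ is homogeneous of degree $-p$. This gives
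\begin{equation}\label{eq:lambda}
\lambda=(p-3)\M_p(\gamma)-\int_\T\bigl(W(\gamma)+\nabla W(\gamma)\cdot(\gamma-\gamma(0))\bigr).
\end{equation}
Together with \eqref{eq:circle} it follows that $\Lambda>0$.

We regard $\NN_W$ as a $C^1$-map from an open subset of $C^{2,\alpha}\times C^{1,\alpha}$ to $C^\alpha\times C^{1,\alpha}$. Its derivative is
\[
L(h,\ell)=\bigl(DG(\gamma)h+\nabla^2W(\gamma)h-(\Lambda h')'-(\ell\gamma')',\ \gamma'\cdot h'\bigr).
\]

\begin{lemma}\label{lem:fredholm}
Let $\gamma\in C^{2,\alpha}$ be a knot and $\Lambda>0$. Then $L$ is a Fredholm operator of index zero, and its range is the $L^2$-orthogonal complement of its kernel. If $(0,\ell)\in\ker L$, then $\ell=0$.
\end{lemma}
\begin{proof}
Use $x=h-h''$ and $y=\ell-\ell'$ as variables in $C^\alpha$, and apply the isomorphism $1-\partial$ to the second component. By Proposition~\ref{prop:G}, $L$ becomes a compact perturbation of
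\[
(x,y)\mapsto\bigl((6c_0H_0+\Lambda)x+y\gamma',\ \gamma'\cdot x\bigr).
\]
This map is invertible because $6c_0H_0+\Lambda$ is positive definite. The operator $L$ is symmetric for the $L^2$-pairing, so its range lies in $(\ker L)^\perp$, and the two spaces have the same codimension. Finally, $\ell\gamma'$ can be constant on a closed curve only if $\ell=0$.
\end{proof}

For Theorem~\ref{thm:planar} we need more general terms of lower order, namely
\begin{equation}\label{eq:P}
\PP(\gamma)=\int_\T\int_{-1/2}^{1/2}Q\bigl(\gamma(u),\gamma(u+w),\gamma[u,u+w]\bigr)\d w\d u ,
\end{equation}
where $Q$ is of class $C^2$ near the range of its arguments. On bounded subsets of $C^{1,\beta}$, the $L^2$-gradient $P$ of $\PP$ satisfies
\begin{equation}\label{eq:Pbound}
\|P(\gamma)\|_{C^\alpha}\le C\|Q\|_{C^2}.
\end{equation}
Indeed, the derivatives of $Q$ along $\gamma$ are functions $q_w(u)$ that are bounded in $C^\beta$, uniformly in $w$. The only singular part of $P$ is $\int\bigl(q_w(u-w)-q_w(u)\bigr)\frac{\mathrm dw}{w}$, and $\int\min\{|w|,r\}^\beta\frac{\mathrm dw}{|w|}\le Cr^\alpha$. If $Q$ is analytic, the same estimate for its holomorphic extension shows that $P\colon C^{1,\beta}\to C^\alpha$ is analytic.

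\begin{proposition}\label{prop:analytic}
Let $\gamma\in C^{2,\alpha}$ be a knot with $G(\gamma)+P(\gamma)=(\Lambda\gamma')'$, where $\Lambda>0$ and $Q$ is analytic. If $G$ is analytic near $\gamma$, then $\gamma$ is analytic.
\end{proposition}
\begin{proof}
We use a version of Angenent's parameter trick \cite{An90}. Let $z=(\gamma,\Lambda)$ and $\NN=\NN_0+(P,0)$. After decreasing $\alpha$, the translates $z_s=z(\cdot+s)$ form a continuous curve of zeros of the analytic map $\NN$. The operator $D\NN(z)$ is a compact perturbation of $L$, so it is Fredholm. Choose a projection $\Pi$ onto finitely many Fourier modes which is injective on its kernel. Then $(D\NN(z),\Pi)$ has a bounded left inverse $R$, and $R\circ(\NN,\Pi)$ has an analytic local inverse $\Psi$. For small $s$ we obtain $z_s=\Psi(R(0,\Pi z_s))$. The right-hand side is analytic in $s$, and hence so is $z(s)=z_s(0)$.
\end{proof}

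\section{The singular term at a cross tangent}\label{sec:singular}

This section is the proof of Theorem~\ref{thm:singular}. By \eqref{eq:variation} it suffices to show that $V$ is smooth near $s_0$, while the distribution $\psi\mapsto\delta\E(\gamma,\psi)$ is not. All test functions $\psi$ are supported in a small interval around $s_0$. We denote by $t_0$ the second preimage of $\pi(s_0)$ if $n=3$, and the critical point with value $\pi(s_0)$ if $n=2$.

\subsection{The smooth contributions}

If $a\ne0$ is parallel to $x-y$, then
\begin{equation}\label{eq:omega}
c(x,y,z)=|\omega|,\qquad\omega=\frac{2\,O(a)\bigl(z-\frac{x+y}2\bigr)}{|z-x|\,|z-y|}\in\R^{n-1}.
\end{equation}
For $x,y$ on the link we take for $a$ the divided difference of $\gamma$ if the two parameters are close, and $a=x-y$ otherwise. Near every triple of parameters that are not all equal, $c$ is thus the modulus of a smooth map $\omega$. On the other hand,
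\[
c\bigl(\gamma(s_0),\gamma(t_1),\gamma(t_2)\bigr)=\frac{2\sin\measuredangle(\pi(t_1),\pi(t_2))}{|\gamma(t_1)-\gamma(t_2)|}.
\]
In a chart of $\R\mathrm P^{n-1}$ this is comparable to $|\pi(t_1)-\pi(t_2)|$ away from the diagonal, and to $|\pi[t_1,t_2]|$ near it. At a common zero, two smooth maps of comparable modulus have differentials with the same kernel. Regularity of the cross tangent therefore implies that the curvature of $\gamma$ at $s_0$ is not zero, and that
\begin{equation}\label{eq:submersion}
(t_1,t_2)\mapsto\omega(s_0,t_1,t_2)\text{ is a submersion at each of its zeros.}
\end{equation}

Localize $V$ and $\delta\E$ by a partition of unity on $M^3$. Up to a permutation of the variables, only small neighbourhoods of points $(s_0,t_1,t_2)$ matter. There are three cases.

\medskip\noindent\textbf{Case 1:} $c\neq0$ at this point, which includes the case $t_1=t_2=s_0$. Then $c^p$ is a smooth function of the values and divided differences of $\gamma$, so the contribution to $V$ is smooth. The variation of $c^p$ is a combination of values and divided differences of $\psi$ with smooth coefficients. A divided difference of order $j$ is, up to a constant, an average of $\psi^{(j)}$ over convex combinations of the parameters. Taking such a convex combination as a coordinate, we see that the contribution to $\delta\E$ is smooth.

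\medskip\noindent\textbf{Case 2:} $c=0$ and $t_1,t_2\ne s_0$. The variation of $c^p$ at $(s,t_1,t_2)$ has the form $p|\omega|^{p-2}\omega\cdot E_1\psi(s)$ with a smooth matrix $E_1$. By \eqref{eq:submersion} we can use $\omega$ in place of $(t_1,t_2)$ as a variable of integration, together with one further coordinate if $n=2$. The non-smooth factors then no longer depend on $s$, and both contributions are smooth.

\medskip\noindent\textbf{Case 3:} $c=0$ and $t_1=s_0\neq t_2$. Call the variables $(s,s',t)$, and use \eqref{eq:omega} with $x=\gamma(s)$, $y=\gamma(s')$ and $a=\gamma[s,s']$. The variation of $\omega$ is
\[
E\,\psi[s,s']+E_1\psi(s)+E_2\psi(s')
\]
with smooth matrices $E,E_1,E_2$. Both $\omega$ and $E$ are symmetric in $s,s'$. Differentiating $O(a)a=0$ shows that at the central point $E$ is a non-zero multiple of $O(a)$. In particular, $E^\top$ is injective there.

The contribution to $V$ and the term with $E_1$ are smooth as in Case~2, and by symmetry so is the term with $E_2$. If $\chi$ denotes the cut-off function, there remains
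\begin{equation}\label{eq:B}
\iint B(s,s')\cdot\psi[s,s']\d s\d s',\qquad B(s,s'):=p\int\chi\,|\omega|^{p-2}E^\top\omega\d t .
\end{equation}
If $t_2\ne t_0$, then $n=2$ and $\partial_t\omega\ne0$. So $B$ is smooth, and we conclude as in Case~1.

\subsection{The contribution of the cross tangent}

We have shown that $V$ is smooth near $s_0$. Moreover, up to a smooth function, $\delta\E$ equals three times \eqref{eq:B}, where $\chi$ is supported near $(s_0,s_0,t_0)$. We may take $\chi$ symmetric in $s,s'$ and equal to one near this point. Then \eqref{eq:B} equals $\int f\cdot\psi$ with
\[
f(s)=2\,\mathrm{p.v.}\!\int\frac{B(s,s')}{s-s'}\d s'.
\]
We first locate the singular set $s'=\iota(s)$ of $B$.

If $n=3$, then by \eqref{eq:submersion} the equation $\omega=0$ has a unique smooth solution $s'=\iota(s)$, $t=t(s)$.

If $n=2$, then $|\omega(s_0,s_0,t)|$ is comparable to $|t-t_0|^2$, and $\partial_{s'}\omega\ne0$ by \eqref{eq:submersion}. The zero set of $\omega$ is therefore a graph $s'=j(s,t)$, and $j(s,\cdot)$ has a unique non-degenerate critical point $t(s)$. We put $\iota(s)=j(s,t(s))$.

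In both cases $\omega(s,\iota(s),t(s))=0$ and $\iota(s_0)=s_0$. Since $\omega$ is symmetric, differentiation at $s_0$ gives $(1+\iota')\,\partial_{s'}\omega+t'\,\partial_t\omega=0$. The vector $\partial_{s'}\omega$ is not a multiple of $\partial_t\omega$, and thus
\begin{equation}\label{eq:iota}
\iota'(s_0)=-1 .
\end{equation}

Next we claim that
\[
b(s,\eta):=\int e^{-i\eta(s'-\iota(s))}B(s,s')\d s'
\]
is a symbol of order $\nu:=-p-\frac{n-1}2$ with $|b(s_0,\eta)|\ge C^{-1}|\eta|^\nu$ for large $|\eta|$. For $n=3$, apply Lemma~\ref{lem:homogeneous} in the variables $y=(s'-\iota(s),t-t(s))$ and evaluate at the frequency $(\eta,0)$. For $n=2$, apply it in the variable $y=s'-j(s,t)$ with parameters $(s,t)$. This gives
\[
b(s,\eta)=\int e^{-i\eta(j(s,t)-\iota(s))}\,\tilde b(s,t,\eta)\d t
\]
with a symbol $\tilde b$ of order $-p$, and Lemma~\ref{lem:oscillatory}(i) applies. In both cases the principal part does not vanish, because $E^\top$ is injective and $p$ is not an even integer.

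The Hilbert transform is a Fourier multiplier, and so
\[
f(s)=-i\int e^{i\eta(s-\iota(s))}\sgn(\eta)\,b(s,\eta)\d\eta .
\]
Bounded frequencies contribute a smooth function. By \eqref{eq:iota}, $x=s-\iota(s)$ is a coordinate near $s_0$. Multiply $f$ by any cut-off function with small support that equals one near $s_0$. By Lemma~\ref{lem:oscillatory}(ii), the Fourier transform of the product with respect to $x$ has modulus comparable to $|\xi|^\nu$ for large $|\xi|$. Hence $f$ is not smooth in any neighbourhood of $s_0$, and Theorem~\ref{thm:singular} is proved. \qed

\section{Proofs of the main statements}\label{sec:proofs}

\subsection{Cross tangents in general position}

The following observation is folklore. Its proof is of the type used for quadrisecants by Pannwitz and Kuperberg, see \cite{Ku94}.

\begin{lemma}\label{lem:exists}
Every non-trivial smooth knot in $\R^3$ has a cross tangent.
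\end{lemma}
\begin{proof}
Otherwise the loops $\gamma+r\gamma'$, $r>0$, avoid the knot. For small $r$ they lie in a tubular neighbourhood, in which they are homotopic to the core. They therefore represent a non-trivial element of the fundamental group of the peripheral torus. For large $r$ they lie outside a ball containing the knot, and so they are contractible in its complement. But by Dehn's lemma, the fundamental group of the peripheral torus of a non-trivial knot injects into the knot group \cite[Chapter~3]{BZ03}.
\end{proof}

We list the ways in which a cross tangent at $s_0=0$ can fail to be regular. Put $\xi(s,t)=O(\gamma'(s))(\gamma(t)-\gamma(s))\in\R^2$. The parameters $0,t_1,\dots,t_m$ below are pairwise distinct.
\begin{itemize}
\item[(D0)] $O(\gamma'(0))\gamma''(0)=0$.
\item[(D1)] $\xi(0,t_1)=0$ and $\det(\gamma'(0),\gamma''(0),\gamma'(t_1))=0$, where $\gamma'(0)\wedge\gamma''(0)\ne0$.
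\item[(D2)] $\xi(0,t_1)=0$ and $\xi(0,t_2)=0$.
\item[(D3)] $\xi(0,t_1)=0$ and $\xi(t_2,0)=0$.
\item[(D4)] $\xi(0,t_1)=0$, $O(e)(\gamma(t_3)-\gamma(0))=0$ and $\det(e,\gamma'(t_2),\gamma'(t_3))=0$, where $e=\gamma(t_2)-\gamma(0)$ and $e\wedge\gamma'(t_2)\ne0$.
\end{itemize}
Suppose that $\xi(0,t_1)=0$ and that none of these occurs. The absence of (D0) and (D1) says that the branches of $\pi$ at $0$ and $t_1$ are immersed and transversal. The absence of (D2) excludes a third branch through $\pi(0)$, that of (D3) makes $\pi$ an immersion, and that of (D4) makes all other crossings transversal. So the cross tangent is regular.

Each case is a system $\Xi(\gamma,\mathbf t)=0$ of $m+2$ equations, where $\mathbf t=(t_1,\dots,t_m)$ and $m=0,1,2,2,3$, respectively. The second derivative of $\gamma$ is evaluated only at $0$. Hence the locally defined map $\Xi$ is of class $C^1$ on $C^{2,\alpha}\times\T^m$.

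\begin{lemma}\label{lem:onto}
Let $W\in\WW$, let $\gamma\in C^4$ be a critical knot of $\M_p^W$, and let $\Xi(\gamma,\mathbf t)=0$ in one of the cases \textup{(D0)--(D4)}. Then the derivative of
\[
\mathcal Z(\gamma,\Lambda,\mu,\mathbf t,W):=\bigl(\NN_W(\gamma,\Lambda)+(\mu\gamma',0),\ \Xi(\gamma,\mathbf t)\bigr)
\]
at $(\gamma,\Lambda,0,\mathbf t,W)$ maps onto $C^\alpha\times C^{1,\alpha}\times\R^{m+2}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:fredholm} the range is closed and has finite codimension. Let $(\varphi,\vartheta)$ annihilate it, where $\varphi$ is a functional on $C^\alpha\times C^{1,\alpha}$ and $\vartheta\in\R^{m+2}$.

Let $g\in C^2$ with $\int g\cdot\gamma'=0$, and let $s(x)$ be the parameter of the point of the knot nearest to $x$. The function
\[
w(x)=\int_0^{s(x)}g\cdot\gamma'+g(s(x))\cdot\bigl(x-\gamma(s(x))\bigr)
\]
is of class $C^2$ near the knot, and $\nabla w(\gamma)=g$. Since the knot has diameter at most $\frac12$, we can approximate $w$ there in $C^2$ by smooth periodic functions. Varying $W$ and $\mu$, we conclude that $\varphi(g,0)=0$ for all $g\in C^2$. By approximation this holds for all $g\in C^{\alpha'}$, where $\alpha<\alpha'<\beta$.

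Let $h\in C^3$ with $\gamma'\cdot h'=0$. Section~\ref{sec:elliptic}, applied with $\alpha'$, shows that $L(h,0)=(g,0)$ with $g\in C^{\alpha'}$. Hence
\begin{equation}\label{eq:annihilate}
\vartheta\cdot D\Xi(h,\dot{\mathbf t})=0\quad\text{for all }\dot{\mathbf t}\in\R^m .
\end{equation}
Given an arbitrary smooth field $h_0$, we may take
\[
h=h_0+\phi\gamma'+\kappa\gamma,\qquad \kappa=-\int_\T\gamma'\cdot h_0',\quad \phi(s)=-\int_0^s(\gamma'\cdot h_0'+\kappa),\quad \dot t_i=-\phi(t_i).
\]
The equations $\Xi=0$ are invariant under dilations and under reparametrizations that fix $0$. So \eqref{eq:annihilate} gives $\vartheta\cdot D\Xi(h_0,0)=0$.

The map $h_0\mapsto D\Xi(h_0,0)$ is onto. To see this, vary $\gamma''(0)$ in (D0), vary $\gamma(t_1)$ and $\gamma'(t_1)$ in (D1), vary $\gamma(t_1)$ and $\gamma(t_2)$ in (D2) and (D3), and vary $\gamma(t_1)$, $\gamma(t_3)$ and $\gamma'(t_3)$ in (D4). Thus $\vartheta=0$.

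Now $\varphi$ annihilates the range of $L$, so it is the $L^2$-pairing with some $(h,\ell)\in\ker L$. As $\varphi(g,0)=0$ for all smooth $g$, we get $h=0$, and then $\ell=0$ by Lemma~\ref{lem:fredholm}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The argument follows the scheme of the Sard--Smale theorem \cite{Sm65}. Fix one of the cases (D0)--(D4) and a positive integer $j$. For $W\in\WW$ let $Z(W)$ be the set of all $(\gamma,\Lambda,\mathbf t)$ with the following properties: $\gamma$ is a critical knot of $\M_p^W$ with $\Lambda$ as in \eqref{eq:EL}, we have $\Xi(\gamma,\mathbf t)=0$, the $C^{4,1}$-norm and the bi-Lipschitz constant of $\gamma$ are at most $j$, and the mutual distances of $0,t_1,\dots,t_m$ are at least $1/j$. In (D1) and (D4) we also require the non-vanishing wedge product to have norm at least $1/j$. Let
\[
\mathcal B:=\{W\in\WW\mid Z(W)\neq\emptyset\}.
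\]

If $W_i\to W$ in $\WW$, then every sequence of points of $Z(W_i)$ has a subsequence which converges in $C^{2,\alpha}\times C^{1,\alpha}\times\T^m$ to a point of $Z(W)$. This follows from the Arzel\`a--Ascoli theorem, Proposition~\ref{prop:G}, \eqref{eq:lambda} and the formula for $\Lambda'$. In particular, $Z(W)$ is compact and $\mathcal B$ is closed.

Let $W\in\mathcal B$. By Lemma~\ref{lem:onto} and compactness, there is a space $Y\subset C^\infty(\R^3/\Z^3)$ of finite dimension $k$ such that the derivative of $\mathcal Z$, with potentials restricted to $W+Y$, is onto at all points of $Z(W)$. By Lemma~\ref{lem:fredholm} its index is
\[
1+m+k-(m+2)=k-1 .
\]
Near $Z(W)$, the zeros of $\mathcal Z$ therefore lie on finitely many $C^1$-manifolds of dimension $k-1$, whose projections to $W+Y$ are null sets. By the preceding paragraph, these projections contain all points of $\mathcal B\cap(W+Y)$ that are close to $W$. So $\mathcal B$ has empty interior.

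Remove from $\WW$ the countably many sets $\mathcal B$. What remains is residual. Let $W$ belong to it, and let $\gamma$ be a smooth critical knot of $\M_p^W$. As the parameter may be shifted, all cross tangents of $\gamma$ are regular. By Theorem~\ref{thm:singular} there are none, and by Lemma~\ref{lem:exists} the knot is trivial.

Minimizers exist in every tame knot class by \eqref{eq:apriori}, lower semicontinuity, the periodicity of $W$, and the stability of the knot class under $C^1$-convergence \cite[Theorem~2.2]{SSM13}. \qed

\subsection{Regularity near the circle}

Let $\gamma_0$ be a round circle of length one.

\begin{lemma}\label{lem:convex}
There is $C_0$ such that
\[
\E(\gamma)\ge\E(\tilde\gamma)+\int_\T G(\tilde\gamma)\cdot h-C_0\|h\|_2^{1/2}\|h'\|_2^{3/2},\qquad h:=\gamma-\tilde\gamma,
\]
whenever $\tilde\gamma$ is close to $\gamma_0$ in $C^{2,\alpha}$ and $\gamma$ is close to $\gamma_0$ in $C^1$.
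\end{lemma}
\begin{proof}
Let $\Omega$ and $\tilde\Omega$ belong to $\gamma$ and $\tilde\gamma$. By convexity,
\[
|\Omega|^p\ge|\tilde\Omega|^p+p|\tilde\Omega|^{p-2}\tilde\Omega\cdot(\Omega-\tilde\Omega).
\]
The function $\Omega(k,a)$ is linear in $k$, and $K\tilde\gamma$ is bounded. So $\Omega-\tilde\Omega$ differs from its linearization in $h$ by at most $C|Ah|\,(|Ah|+|Kh|)$. By Plancherel's theorem,
\[
\iint_D\|Kh\|_2^2\le c_0\|h'\|_2^2,\qquad
\iint_D\|Ah\|_2^2\le C\sum_{m\in\Z}|m|\,|\hat h(m)|^2\le C\min\{\|h\|_2,\|h'\|_2\}\,\|h'\|_2 .
\]
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:regularity}
Let $\PP_i$ be as in \eqref{eq:P}, with $Q_i\to0$ in $C^2$ on a fixed neighbourhood of the range of the arguments for $\gamma_0$. Let $\gamma_i$ minimize $\E+\PP_i$ among the knots in a fixed $C^1$-neighbourhood of $\gamma_0$, and assume $\gamma_i\to\gamma_0$ in $C^{1,\beta}$. Then for large $i$ we have $\gamma_i\in C^{2,\alpha}$ and $G(\gamma_i)+P_i(\gamma_i)=(\Lambda_i\gamma_i')'$ with $\Lambda_i>0$. Moreover, $\gamma_i\to\gamma_0$ in $C^{2,\alpha}$.
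\end{lemma}
\begin{proof}
The circle solves \eqref{eq:EL} for $W=0$ with a constant $\Lambda_0>0$. Choose $N>0$ so large that for all $h$
\begin{equation}\label{eq:N}
2C_0\|h\|_2^{1/2}\|h'\|_2^{3/2}\le\tfrac18\Lambda_0\|h'\|_2^2+\tfrac12N\|h\|_2^2 .
\end{equation}
Consider the map $(\tilde\gamma,\tilde\Lambda)\mapsto\NN_0(\tilde\gamma,\tilde\Lambda)+(N\tilde\gamma,0)$. Its derivative at $(\gamma_0,\Lambda_0)$ has index zero, and an element $(h,\ell)$ of the kernel satisfies
\[
\int_\T DG(\gamma_0)h\cdot h+\Lambda_0\|h'\|_2^2+N\|h\|_2^2=0 .
\]
By Lemma~\ref{lem:convex} the first term is at least $-2C_0\|h\|_2^{1/2}\|h'\|_2^{3/2}$. Hence $h=0$ and $\ell=0$. The inverse function theorem and \eqref{eq:Pbound} now give, for large $i$, knots $\tilde\gamma_i\to\gamma_0$ in $C^{2,\alpha}$ and functions $\Lambda_i\to\Lambda_0$ in $C^{1,\alpha}$ with
\[
G(\tilde\gamma_i)+P_i(\gamma_i)=(\Lambda_i\tilde\gamma_i')'+Nh,\qquad h:=\gamma_i-\tilde\gamma_i .
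\]
Both curves have unit speed, so $\tilde\gamma_i'\cdot h'=-\frac12|h'|^2$. By minimality, Lemma~\ref{lem:convex} and Taylor's formula for $\PP_i$ at $\gamma_i$,
\begin{align*}
0&\ge(\E+\PP_i)(\gamma_i)-(\E+\PP_i)(\tilde\gamma_i)\\
&\ge N\|h\|_2^2+\frac12\int_\T\Lambda_i|h'|^2-C_0\|h\|_2^{1/2}\|h'\|_2^{3/2}-C\|Q_i\|_{C^2}\bigl(\|h\|_2^2+\|h'\|_2^2\bigr).
\end{align*}
In view of \eqref{eq:N}, this forces $h=0$ for large $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:planar}}

Denote the components by $\Gamma_0,\Gamma_1,\Gamma_2$ and their lengths by $L_0=1$, $L_1=L_2=\epsilon$. Split $\M_p$ into the energies of the three components and the interaction $I\ge0$, which comes from the remaining triples. Three round circles at mutual distances of order one have $I\le C\epsilon$, since $c$ is at most $2$ divided by the longest side of the triangle. By \eqref{eq:circle}, every link in $\mathcal K_\epsilon$ whose energy does not exceed theirs satisfies
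\begin{equation}\label{eq:comparison}
I\le C\epsilon,\qquad \M_p(L_i^{-1}\Gamma_i)\le(2\pi)^p+C\epsilon\quad(i=0,1,2).
\end{equation}
In particular, the rescaled components obey \eqref{eq:apriori} uniformly.

Let $d$ be the distance between $\Gamma_i$ and $\Gamma_j$, attained at $x_0\in\Gamma_i$ and $z_0\in\Gamma_j$. The chord from $x_0$ to $z_0$ is perpendicular to $\Gamma_i$. Hence there is a uniform $\theta>0$ such that $c(x,y,z)\ge1/d$ whenever $x,y\in\Gamma_i$ are within arc-length $\theta\min\{d,L_i\}$ of $x_0$ and $z\in\Gamma_j$ is within arc-length $\theta\min\{d,L_j\}$ of $z_0$. Thus
\[
\min\{d,L_i\}^2\min\{d,L_j\}\,d^{-p}\le C\epsilon .
\]
Since $p>3$, we obtain for small $\epsilon$
\begin{equation}\label{eq:distances}
\operatorname{dist}(\Gamma_0,\Gamma_1\cup\Gamma_2)\ge C^{-1},\qquad\operatorname{dist}(\Gamma_1,\Gamma_2)\ge C^{-1}\epsilon^{2/p}.
\end{equation}
The direct method now provides minimizers.

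Consider minimizers for a sequence $\epsilon\to0$. Fix one component, rescale the whole link so that this component has length one, and call the union of the two other rescaled components $\Gamma'$. By \eqref{eq:apriori}, \eqref{eq:circle} and \eqref{eq:comparison}, after translations and along a subsequence, the chosen component converges in $C^{1,\beta}$ to a round circle. By \eqref{eq:distances} it minimizes $\E+\PP$ in a fixed $C^1$-neighbourhood of that circle, where
\[
Q(x,y,a)=3\int_{\Gamma'}\Bigl(\frac{2\,|a\wedge(z-x)|}{|a|\,|z-x|\,|z-y|}\Bigr)^p\d z
+3\iint_{\Gamma'\times\Gamma'}\Bigl(\frac{2\,|e\wedge(z-x)|}{|z-x|\,|z'-x|}\Bigr)^p\d z\d z'
\]
and $e=(z-z')/|z-z'|$. Let $r(z)$ be the distance of $z$ from the chosen component. The second integrand is symmetric in $z,z'$, so that
\[
\|Q\|_{C^2}\le C\int_{\Gamma'}r(z)^{-p}\d z+C\iint_{\Gamma'\times\Gamma'}\max\{r(z),r(z')\}^{-p}\d z\d z'.
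\]
By \eqref{eq:distances} this is $O(\epsilon)$ for the long component and $O(\epsilon^{p-2})$ for a short one. Lemma~\ref{lem:regularity} applies. For small $\epsilon$, all components of all minimizers are therefore convex $C^{2,\alpha}$-curves with non-vanishing curvature.

If $p$ is even, then $Q$ is analytic, and Proposition~\ref{prop:analytic} shows that each component is analytic.

Let $p$ not be even, and suppose that a minimizer is smooth. Choose a common tangent line of $\Gamma_1$ and $\Gamma_2$, and let it touch $\Gamma_1$ at the parameter $s_0$. The projection $\pi$ has no critical point on $\Gamma_1$, which is convex with non-vanishing curvature. It has none on $\Gamma_0$, which is convex and surrounds the centre of projection. On $\Gamma_2$ it has exactly two critical points. They are non-degenerate, their values are distinct, and one of these values is $\pi(s_0)$. So there is a regular cross tangent at $s_0$, in contradiction to Theorem~\ref{thm:singular}. \qed

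\section{Two consequences concerning the unperturbed energy}\label{sec:consequences}

The obstruction does not concern critical points alone.

\begin{corollary}
Let $p>3$ not be an even integer. Among the smooth embeddings in any non-trivial knot class there is an open and dense set on which the $L^2$-gradient of $\M_p$ is not smooth. No solution of the $L^2$-gradient flow that starts in this set is smooth up to the initial time.
\end{corollary}
\begin{proof}
Let the point of tangency vary. Then each of (D0)--(D4) imposes $m+2$ independent conditions on the jets of $\gamma$ at $m+1$ points. By the multijet transversality theorem \cite[Chapter~II]{GG73}, a dense set of embeddings avoids all of them. These embeddings have a regular cross tangent by Lemma~\ref{lem:exists}. A regular cross tangent is a non-degenerate zero of $\xi$ at which certain open conditions hold, so it persists under small perturbations. Now apply Theorem~\ref{thm:singular}.
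\end{proof}

Conversely, for critical knots with H\"older continuous curvature, collinear triples are the only obstruction to the conclusion of Theorem~\ref{thm:known}.

\begin{corollary}
Let $p>3$ and let $\gamma\in C^{2,\alpha}(\T,\R^n)$ be a knot which is critical for $\M_p$ at fixed length. If $p$ is an even integer, or if $c$ has a positive lower bound on $\gamma$, then $\gamma$ is analytic.
\end{corollary}
\begin{proof}
The curve solves \eqref{eq:EL} with $\Lambda>0$. Apply Propositions~\ref{prop:G} and~\ref{prop:analytic} with $Q=0$.
\end{proof}

\appendix
\section{Symbols and oscillatory integrals}

A \emph{symbol of order $\nu$} is a smooth function $b(s,\xi)$ with $|\partial_s^j\partial_\xi^kb|\le C_{j,k}(1+|\xi|)^{\nu-|k|}$ for all multi-indices $j,k$.

\begin{lemma}\label{lem:homogeneous}
Let $\omega(s,y)\in\R^d$ be smooth in a parameter $s$ and in $y\in\R^d$, with $\omega(s,0)=0$ and $J=D_y\omega(s,0)$ invertible. Let $\Phi(s,y)$ be a smooth matrix function supported near $y=0$. Then the Fourier transform of $p\,\Phi\,|\omega|^{p-2}\omega$ with respect to $y$ is a symbol of order $1-p-d$. For $|\xi|\ge1$ it differs by a symbol of order $-p-d$ from
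\[
i\,C_{p,d}\,|\det J|^{-1}\,\Phi(s,0)\,\frac{\zeta}{|\zeta|^{p+d}},\qquad\zeta=J^{-\top}\xi,\qquad
C_{p,d}=2^{p+d}\pi^{d/2}\,\frac{\Gamma(\frac{p+d}2)}{\Gamma(-\frac p2)} .
\]
The constant $C_{p,d}$ vanishes exactly if $p$ is an even integer.
\end{lemma}
\begin{proof}
Write $\omega=J(s,y)y$, and expand $J(s,y)$ and $\Phi(s,y)$ in $y$. Up to a remainder with any prescribed number of derivatives, the function becomes a cut-off times a finite sum of terms that are homogeneous in $y$ of degrees $p-1,p,\dots$ and smooth for $y\neq0$. The first term is $p\,\Phi(s,0)|Jy|^{p-2}Jy$. The Fourier transform of such a term of degree $q$ is smooth away from the origin and homogeneous of degree $-q-d$ \cite[Section~7.1]{Ho83}. At infinity, the cut-off changes it by a rapidly decreasing function. Finally, the Fourier transform of $|y|^p$ equals $C_{p,d}|\xi|^{-p-d}$ for $\xi\ne0$ \cite[Chapter~II]{GS64}.
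\end{proof}

The next two statements are the method of stationary phase \cite[Section~7.7]{Ho83} and \cite[Lemma~18.2.1]{Ho83}.

\begin{lemma}\label{lem:oscillatory}
\textup{(i)} Let $\tilde b(s,t,\eta)$ be a symbol of order $\nu$ with compact support in $t\in\R$. On this support, let the smooth real function $j(s,\cdot)$ have a single critical point $t(s)$, which is non-degenerate. Then
\[
\int e^{-i\eta(j(s,t)-j(s,t(s)))}\,\tilde b(s,t,\eta)\d t
\]
is a symbol of order $\nu-\frac12$. Its modulus is $\sqrt{2\pi}\,|\eta\,\partial_t^2j|^{-1/2}\,|\tilde b|+O(|\eta|^{\nu-3/2})$, where $\partial_t^2j$ and $\tilde b$ are evaluated at $t=t(s)$.

\textup{(ii)} Let $b(x,\eta)$ be a symbol of order $\nu$ with compact support in $x\in\R$. Then the Fourier transform of $x\mapsto\int e^{ix\eta}b(x,\eta)\d\eta$ is $2\pi\,b(0,\xi)+O(|\xi|^{\nu-1})$.
\end{lemma}

\end{document}
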